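\documentclass{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{Problem}{Problem}

\title{Counterexamples to Mader's conjecture on removable connected sets in large $n$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Mader proved that every sufficiently large $n$-connected graph has a set of $k$ vertices whose deletion leaves an $(n-2)$-connected graph. He conjectured that the set can be chosen to be connected if $n-2$ is replaced by $n-3$. We disprove this conjecture for every $n\geq 14$, and we show that it remains false when $n-3$ is replaced by $n-4$. The counterexamples contract, up to parallel edges, to one of the unavoidable cycle-contraction minors of Ge and Oxley.
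\end{abstract}

\section{Introduction}

Our terminology is that of~\cite{BM}. All graphs are finite and, unless they arise by contraction, simple. Let $F$ be a set of vertices of a graph $G$. We write $N(F)$ for the set of vertices outside $F$ that have a neighbor in $F$, and we call $F$ {\it connected} if $G[F]$ is connected. Two disjoint sets of vertices are {\it complete} to each other if all possible edges between them are present.

When $G$ is $n$-connected and $n$ is understood, a set $W$ of vertices is {\it $c$-removable} if $W$ is connected and $G-W$ is $(n-c)$-connected.

\subsection{Removable sets}

Deleting $k$ vertices from a graph can lower its connectivity by $k$. In a large graph, one may hope to choose the vertices so that the loss does not depend on $k$. McCuaig and Ota~\cite{MO} conjectured that every sufficiently large $3$-connected graph has a $1$-removable set of size $k$; see~\cite{Karol,Kr00} for partial results. Kriesell~\cite{Kr01} proved their statement without the requirement that the set be connected. For higher connectivity, Mader~\cite{Mader04} proved the following.

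\begin{theorem}\label{thm:mader}
For all $n$ and $k$, every sufficiently large $n$-connected graph $G$ has a set $W$ of $k$ vertices such that $G-W$ is $(n-2)$-connected.
\end{theorem}

Mader also showed that $W$ cannot be required to be connected here. For suitable $n$, there are arbitrarily large $n$-connected graphs in which every connected set of three vertices lies in a vertex cut of size $n$. He conjectured that one further unit of connectivity suffices~\cite{Mader04}. The survey~\cite{Kr11} gives an account of this area.

\begin{conjecture}\label{conj}
For all $n$ and $k$, every sufficiently large $n$-connected graph has a $3$-removable set of size $k$.
\end{conjecture}

The conjecture is trivial for $k\leq 3$, and Mader~\cite{Mader02} proved it for $k=4$. To our knowledge, no counterexample was known. It should not be confused with Mader's conjecture on removable trees~\cite{Mader10}, which assumes large minimum degree in place of large order. Our main result shows that even a weakening of Conjecture~\ref{conj} fails for all large $n$ and $k$.

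\begin{theorem}\label{main}
Let $n\geq 10^4$ and $k\geq 10^{10}$. There are arbitrarily large $n$-connected graphs that have no $4$-removable set of size $k$.
\end{theorem}

For the conjecture as stated, either parameter can be made small.

\begin{theorem}\label{small n}
Let $n\geq 14$ and $k\geq n^3$. There are arbitrarily large $n$-connected graphs that have no $3$-removable set of size $k$.
\end{theorem}

\begin{theorem}\label{small k}
Let $k\geq 10$. For infinitely many $n$, there are arbitrarily large $n$-connected graphs that have no $3$-removable set of size $k$.
\end{theorem}

By Theorems~\ref{main} and~\ref{small n}, Conjecture~\ref{conj} fails whenever $n\geq14$ and $k\geq10^{12}$. We have not optimized the large constants. Our results say nothing about $n\leq13$ or $5\leq k\leq9$, nor about the conjecture of McCuaig and Ota.

\subsection{cc-minors}

A {\it cycle-contraction minor}, or {\it cc-minor}, of a graph is obtained by repeatedly contracting cycles. Ge and Oxley~\cite{GO} showed that this amounts to contracting disjoint $2$-edge-connected subgraphs. They proved that every large $2$-connected graph can be reduced in this way to a long chain of small parts in which edges are replaced by internally disjoint paths. One of these unavoidable graphs is obtained from a long cycle by replacing each edge by several paths of length two.

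Our counterexamples resemble this last graph, with each vertex expanded into a $2$-edge-connected graph whose size does not depend on the length of the cycle. A large connected set must then pass along one of the paths of length two. Each of these paths will begin at a narrow {\it door}, and the doors will be just numerous enough to keep the graph $n$-connected.

As in Mader's examples, we arrange for a few consecutive vertices of a path to lie in a vertex cut of size $n$. The new feature is that all of these cuts also contain the door. Thus a vertex of the door is counted in the cut, however far back along the path it occurs. Section~\ref{sec:pre} sets up this framework, and Sections~\ref{sec:n} and~\ref{sec:k} prove Theorems~\ref{small n} and~\ref{small k}. The last two sections prove Theorem~\ref{main}.

\subsection{The limit of the method}

The cuts just mentioned have the form $N(F)$ where $F$ is small. Theorem~\ref{main} puts five vertices of a path into such a cut, and this number cannot be increased.

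\begin{proposition}
Let $F$ be a set of vertices of an $n$-connected graph with $|F|\leq n+1$ and $|N(F)|=n$. A shortest path between two vertices has at most five vertices in $N(F)$.
\end{proposition}

\begin{proof}
Two non-adjacent vertices of $F$ each have at least $n$ neighbors among the at most $2n-1$ other vertices of $F\cup N(F)$, so they have a common neighbor. Hence any two vertices of $N(F)$ are at distance at most four.
\end{proof}

This suggests the following replacement for Conjecture~\ref{conj}.

\begin{Problem}
Is there a constant $c$ such that, for all $n$ and $k$, every sufficiently large $n$-connected graph has a $c$-removable set of size $k$? Does $c=5$ suffice?
\end{Problem}

\section{Preliminaries}\label{sec:pre}

This section describes the structure shared by our three constructions.

\subsection{Rings}

Let $\ell\geq3$ and $q\geq1$. A {\it ring} of {\it length} $\ell$ and {\it width} $q$ is a graph $G$ whose vertex set is partitioned into {\it hubs} $H_h$, for $h\in\mathbb{Z}_\ell$, and {\it chambers}, such that
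\begin{itemize}
\item[(i)] each hub and each chamber induces a $2$-edge-connected subgraph;
\item[(ii)] the chambers are divided into {\it layers} indexed by $\mathbb{Z}_\ell$, with $q$ chambers in each layer; and
\item[(iii)] each chamber in layer $h$ has neighbors in both $H_h$ and $H_{h+1}$, and there are no other edges between distinct parts.
\end{itemize}
Contracting the hubs and chambers gives a cc-minor of $G$. Its simplification is an $\ell$-cycle in which each edge has been replaced by $q$ paths of length two.

Let $\Omega$ be a chamber in layer $h$. The {\it door} of $\Omega$ is $N(\Omega)\cap H_h$. A {\it crossing} of $\Omega$ is a path from the door to $H_{h+1}$ whose internal vertices all lie in $\Omega$. The vertices of $H_h$ that have a neighbor in a chamber of layer $h$ form a {\it barrier} for that layer, and so do the vertices of $H_{h+1}$ that have such a neighbor.

\begin{lemma}\label{lem:local}
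Let $W$ be a connected set in a ring $G$ of width $q$. If $G[W]$ contains no crossing, then $W$ lies in the union of one hub and the $2q$ chambers adjacent to it.
\end{lemma}

\begin{proof}
If $W$ meets two hubs, then a shortest path of $G[W]$ joining distinct hubs is a crossing. Thus $W$ meets at most one hub. Since the image of $W$ in the cc-minor above is connected, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $G$ be an $n$-connected ring of length $\ell\geq2k+4$, and let $W$ be a $c$-removable set of size $k$.
\begin{itemize}
\item[(i)] If $F$ is a subset of a hub or of a chamber and $|N(F)-W|<n-c$, then $F\subseteq W$.
\item[(ii)] The union of a barrier for layer $h$ and a barrier for layer $h+\lfloor \ell/2\rfloor$ has at least $n-c$ vertices outside $W$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), more than $k$ chambers avoid $F\cup N(F)$, so some vertex lies outside $F\cup N(F)\cup W$. If $F\not\subseteq W$, then $N(F)-W$ is a vertex cut of $G-W$, a contradiction. For (ii), deleting the two barriers splits $G$ into two sides with no edge between them. Each side contains more than $k$ chambers, so each has a vertex outside $W$.
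\end{proof}

We mostly use (i) when $|N(F)|=n$. It then says that $W$ contains $F$ as soon as it contains $c+1$ vertices of $N(F)$.

\subsection{Connectivity of rings}

A ring is {\it $n$-supported} if each hub $H_h$ contains a specified clique $K_h$ with at least $n$ vertices, and there is a family of pairwise disjoint paths of which at least $n/2$ join $K_h$ to $K_{h+1}$ for each $h$. A set $D$ of vertices of such a ring is {\it weak} if $D$ is non-empty and connected, $D$ avoids every $K_h$, and $|N(D)|<n$. An {\it $n$-fan} from a vertex $v$ to a set $U$ is a set of $n$ paths from $v$ to $U$, any two of which meet only in $v$.

\begin{lemma}\label{lem:weak}
An $n$-supported ring with no weak set is $n$-connected. Moreover, if $D$ is a weak set and $U$ avoids $D$, then $D$ avoids every vertex that has an $n$-fan to $U$, and every clique that is joined to $U$ by $n$ disjoint paths.
\end{lemma}

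\begin{proof}
Let $X$ be a set of fewer than $n$ vertices of the ring $G$. There is at most one $h$ for which $X$ meets all of the given paths from $K_h$ to $K_{h+1}$. Hence the non-empty cliques $K_h-X$ all lie in one component of $G-X$. The vertex set of any other component would be weak. This proves the first assertion.

Every path from $D\cup N(D)$ to $U$ meets $N(D)$, and a clique that meets $D$ is contained in $D\cup N(D)$. As $|N(D)|<n$, the second assertion follows.
\end{proof}

\section{Counterexamples of small connectivity}\label{sec:n}

In this section, we prove Theorem~\ref{small n}. Let $n\geq14$ and $q=\lceil n/2\rceil$. We construct a ring $G$ of width $q$ and arbitrary length $\ell\geq3$.

Each chamber has a door consisting of one vertex $y$, and it has $n$ private neighbors $z_j$, for $j\in\mathbb{Z}_n$, in the next hub. We call these its {\it exits}. The chamber consists of a set $A$ of $n-14$ vertices together with {\it cells} $F_{j,i}=\{u_{j,i},v_{j,i}\}$, for $j\in\mathbb{Z}_n$ and $i\in\mathbb{Z}_3$. We call $j$ the {\it level} of $F_{j,i}$ and $i$ its {\it index}. Two cells are {\it linked} if their indices differ and their levels differ by at most one, so each cell is linked to six others. The edges meeting the chamber are as follows:
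\begin{itemize}
\item[(i)] $y\,u_{j,i}\,v_{j,i}\,z_j$ is a path for all $j$ and $i$; and
\item[(ii)] each cell is complete to $A$ and to every cell linked to it.
\end{itemize}

The hub $H_h$ consists of the $qn$ exits of layer $h-1$ and a clique $K_h$. This clique is the disjoint union of the $q$ doors of layer $h$ and, for each exit $z$ in $H_h$, a set $C(z)$ of $n-11$ vertices adjacent to $z$. Finally, we place the exits in $H_h$ in a cyclic order in which those of each chamber are consecutive, and we join each exit to the four exits on either side of it.

Every exit has degree $3+8+(n-11)=n$, and every cell $F$ satisfies $|N(F)|=12+(n-14)+2=n$.

\begin{lemma}\label{lem:conn1}
The graph $G$ is $n$-connected.
\end{lemma}

\begin{proof}
For each chamber, extend the path $y\,u_{0,0}\,v_{0,0}\,z_0$ by a vertex of $C(z_0)$. These paths show that $G$ is $n$-supported. Let $K$ be the union of the cliques $K_h$, and suppose that $D$ is a weak set. Each vertex of a set $A$ has an $n$-fan to $K$ through the edges $v_{j,0}z_j$. Thus $D$ avoids every such set. Next we show the following.

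\begin{sublemma}\label{sub:fan}
Each vertex $w$ of a cell $F_{j,i}$ has a $14$-fan to $K$ that avoids $A$.
\end{sublemma}

It suffices to find a fan from $w$, with its internal vertices in cells, that ends at $y$ and the thirteen exits $z_{j-6},\dots,z_{j+6}$. The path $y\,u_{j,i}\,v_{j,i}\,z_j$ supplies the paths to $y$ and $z_j$. Now consider three sequences of cells that begin, respectively, with
\[F_{j+1,i+1};\qquad F_{j+1,i+2};\qquad F_{j,i+1},\,F_{j+1,i}.\]
Continue each sequence by following $F_{a,b}$ with $F_{a+1,b+1}$ until level $j+6$ is reached. The sequences are disjoint, their first cells are linked to $F_{j,i}$, and consecutive cells are linked. For $s\in\{1,2,3\}$, the $s$th sequence carries two paths from $w$. One uses the vertices $v_{a,b}$ up to level $j+2s-1$ and ends at $z_{j+2s-1}$. The other uses the vertices $u_{a,b}$ up to that level, moves to the vertex $v_{a,b}$ of the next cell, and ends at $z_{j+2s}$. Symmetrically, sequences beginning with
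\[F_{j-1,i+1};\qquad F_{j-1,i+2};\qquad F_{j,i+2},\,F_{j-1,i}\]
give paths to $z_{j-1},\dots,z_{j-6}$. Thus \ref{sub:fan} holds.\\

If $D$ meets a cell, then $N(D)$ contains $A$ and, by \ref{sub:fan}, fourteen more vertices, a contradiction. Hence $D$ consists of exits. Take $z$ in $D$. Then $N(D)$ contains $C(z)$ and the three neighbors of $z$ in cells. For each of the eight exits $z'$ adjacent to $z$, it also contains $z'$ or $C(z')$. Hence $|N(D)|\geq n$, a contradiction. The lemma now follows from Lemma~\ref{lem:weak}.
\end{proof}

\noindent{\it Proof of Theorem~\ref{small n}.}
Take any $\ell\geq2k+4$, and suppose that $W$ is a $3$-removable set of size $k$ in $G$. A hub and its $2q$ adjacent chambers together have $q(n^2+4n-27)$ vertices, which is fewer than $n^3$. By Lemma~\ref{lem:local}, $G[W]$ contains a crossing of some chamber $\Omega$.

\begin{sublemma}\label{sub:cells}
The set $W$ contains every cell of $\Omega$.
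\end{sublemma}

The crossing starts at $y$ and ends with three vertices $w,v_{j,i},z_j$, where $w\in\Omega$. Choose a cell $F$ of level $j$ whose index differs from $i$ and, if $w$ lies in a cell, from the index of that cell. Then $N(F)$ contains $y$, $w$, $v_{j,i}$, and $z_j$, so $F\subseteq W$ by Lemma~\ref{lem:absorb}(i). For each other cell $F'$ of level $j$, we have $F\cup\{y,z_j\}\subseteq N(F')$, so $F'\subseteq W$. Each cell of level $j+1$ is linked to two cells of level $j$, so it too is contained in $W$. Continuing through the levels, we obtain \ref{sub:cells}.\\

Each exit of $\Omega$ now has three neighbors in $W\cap\Omega$. By Lemma~\ref{lem:absorb}(i), such an exit is in $W$ whenever an adjacent exit is. Since $z_j\in W$, all of the exits of $\Omega$ are in $W$. Moreover, if four consecutive exits of a hub are in $W$, then so is the next. Hence $W$ contains all of the exits of the layer of $\Omega$, and these form a barrier. The doors of any other layer form a barrier of size $q\leq n-4$. This contradicts Lemma~\ref{lem:absorb}(ii).\qed

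\section{Counterexamples for small sets}\label{sec:k}

In this section, we prove Theorem~\ref{small k}. Let $k\geq10$, $\gamma=\binom{125}{4}$, and $\gamma'=\binom{124}{3}$. For any integer $m\geq\gamma k$, put
\[n=24m+(\gamma-1)k.\]
Then $24m<n<25m$.

Let $R$ be a set of $750m$ vertices that is partitioned into $125$ {\it blocks} of size $6m$. To {\it guard} $R$ is to add, for each set of four blocks, an independent set of $k$ new vertices, called a {\it guard}, that is complete to those four blocks and to the other guards of $R$. Each block is complete to $\gamma'$ guards.

\begin{lemma}\label{lem:guard}
Every guard $F$ satisfies $|N(F)|=n$. Any four vertices in the union of $R$ and its guards lie in $N(F)$ for some guard $F$.
\end{lemma}

\begin{proof}
The first assertion is immediate, as is the second when all four vertices are in $R$. Otherwise, the four vertices meet at most three blocks. At least $122$ guards are complete to these blocks, and one of them contains none of the four vertices.
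\end{proof}

We construct a ring $G$ of width $13$ and arbitrary length. Each chamber has a door $Y$, and it has $25$ private {\it exits} in the next hub. The door and the exits are independent sets of size $m$. The chamber contains a clique $B$ of size $600m$ and, for each exit $Z$, a {\it lock}. The lock consists of three {\it cells} $F_i=P_i\cup Q_i$, for $i\in\{1,2,3\}$, where $P_i$ and $Q_i$ are independent sets of size $m$. To each lock we assign a subset $S$ of $B$ with
\[|S|=n-2m-\gamma'k,\]
together with disjoint subsets $A_1,A_2,A_3$ of $S$ of size $4m$. As $22m\leq|S|\leq23m$, we may choose the $25$ sets $S$ to be disjoint. For each $i$, we make consecutive sets in the sequence $Y,P_i,Q_i,Z$ complete to each other. We also make $F_i$ complete to $S-A_i$ and to the other two cells of its lock.

List the vertices of $B$ so that each set $S$ is consecutive, and deal them cyclically into $100$ blocks. Each block then has at most $m$ vertices in any one set $S$. Taking the locks as $25$ further blocks, we complete the chamber by guarding the union of $B$ and the locks.

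The hub $H_h$ contains a clique $K_h$ of size $412m$, the $13$ doors of layer $h$, and the $325$ exits of layer $h-1$. These doors and exits are complete to $K_h$, and their union is independent. We complete the hub by guarding these $750m$ vertices, using any partition into blocks.

Each cell $F$ satisfies $|N(F)|=4m+(|S|-4m)+2m+\gamma'k=n$.

\begin{lemma}\label{lem:conn2}
The graph $G$ is $n$-connected.
\end{lemma}

\begin{proof}
Each chamber carries $m$ disjoint paths through $K_h,Y,P_1,Q_1,Z,K_{h+1}$, and the ends of all of these paths can be chosen to be distinct. As $13m>n/2$, the ring is $n$-supported.

Suppose that $D$ is weak. Then $D$ avoids the doors and exits, since each is complete to some $K_h$. Each clique $B$ is joined to a clique $K_h$ by $25m$ disjoint paths, $m$ through each lock, so $D$ avoids $B$. If $D$ consists of vertices of guards, then $N(D)$ contains either the neighborhood of one guard or five blocks. Both are impossible.

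Therefore $D$ lies in a chamber and meets a cell $F_i$ of some lock. Then $N(D)$ contains $S-A_i$, which has at least $18m$ vertices. It follows that $D$ meets no other lock. If $D$ meets a guard, then $N(D)$ contains three blocks, each having at least $5m$ vertices outside $S$, so $|N(D)|\geq33m$, a contradiction. Hence $D$ is contained in the lock.

Now $N(D)$ contains $\gamma'$ guards, one of $P_i$ and $Y$, and one of $Q_i$ and $Z$. If $D$ meets a second cell, then $N(D)$ contains $S$. If not, then $N(D)$ contains $S-A_i$ and the other two cells. In both cases, $|N(D)|\geq\gamma'k+2m+|S|=n$, a contradiction.
\end{proof}

\noindent{\it Proof of Theorem~\ref{small k}.}
Let $G$ have length at least $2k+4$, and suppose that $W$ is a $3$-removable set of size $k$. Let $F$ be a cell or a guard. Since $|F|\geq k$, the set $W$ cannot contain both $F$ and a vertex of $N(F)$. Hence, by Lemma~\ref{lem:absorb}(i),
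\begin{equation}\label{eq:three}
|W\cap N(F)|\leq3.
\end{equation}
By Lemma~\ref{lem:guard}, $W$ has at most three vertices in each hub and in each chamber.

Suppose that $G[W]$ contains a crossing. It starts at a vertex $y$ of a door and ends with three vertices $w,v,z$, where $v$ is in a set $Q_i$ and $w$ is in the chamber. Then $w$ lies in the lock containing $v$, in the set $S$ of that lock, or in a guard complete to that lock. Choose $i'\neq i$ such that $w\notin F_{i'}\cup A_{i'}$. Then $\{y,w,v,z\}\subseteq N(F_{i'})$, contradicting~(\ref{eq:three}).

By Lemma~\ref{lem:local}, $W$ lies in the union of a hub $H$ and its adjacent chambers. Each vertex of $H$ has neighbors in at most one chamber, and the vertices of $H$ that have such neighbors are pairwise non-adjacent. Since $W$ is connected and $|W\cap H|\leq3$, it follows that $W$ meets at most two chambers. Thus $|W|\leq9$, a contradiction.\qed

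\section{Locks that force five vertices into a cut}\label{sec:lock}

This section provides the main component of the proof of Theorem~\ref{main}. Let $n\geq10^4$, $m=\lceil n/1000\rceil$, and $M=\lceil n/16\rceil$. Let $Y$ and $Z$ be disjoint non-empty sets, each with at most $m$ vertices, and put
\[t=n-15(M+2m)-|Y|-|Z|.\]
Then $t\geq n/16-32n/1000-47\geq n/40\geq4m$.

A {\it $(Y,Z)$-lock} consists of sets $T_j$ of size $t$, for $j\in\mathbb{Z}_{250}$, and $1000$ {\it cells}
\[F_{j,i}=P_{j,i}\cup E_{j,i}\cup Q_{j,i}\qquad(j\in\mathbb{Z}_{250},\ i\in\{1,2,3,4\}),\]
where $|P_{j,i}|=|Q_{j,i}|=m$ and $|E_{j,i}|=M$. All of the sets $T_j$, $P_{j,i}$, $E_{j,i}$, and $Q_{j,i}$ are disjoint from each other and from $Y\cup Z$. We call $E_{j,i}$ the {\it center} of the cell, $j$ its {\it level}, and $i$ its {\it index}. Two cells are {\it linked} if their indices differ and their levels differ by at most two. The edges that meet cells are exactly those given by the following rules:
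\begin{itemize}
\item[(i)] consecutive sets in the sequence $Y,P_{j,i},E_{j,i},Q_{j,i},Z$ are complete to each other; and
\item[(ii)] $E_{j,i}$ is complete to $T_j$ and to every cell linked to $F_{j,i}$.
\end{itemize}
Thus $N(F_{j,i})$ is the union of fifteen cells, $T_j$, $Y$, and $Z$, so $|N(F_{j,i})|=n$. Each vertex of $Y\cup Z$ has an $n$-fan to the union of the sets $T_j$, since $m$ paths can be sent through each of the $1000$ cells.

\begin{lemma}\label{lem:lock1}
If $D$ is a non-empty subset of the union of the cells of a $(Y,Z)$-lock, then $|N(D)|\geq n$.
\end{lemma}

\begin{proof}
Assume that $|N(D)|<n$. Then $N(D)$ contains at most $15$ centers and at most $39$ of the sets $T_j$. Call a center {\it occupied} if it meets $D$. Each $P_{j,i}$ and each $Q_{j,i}$ is complete to $16$ centers, so some center is occupied. We show next that

\begin{sublemma}\label{sub:one}
exactly one center is occupied.
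\end{sublemma}

Suppose that at least two are. At most $39$ levels contain occupied centers, so there is a maximal cyclic interval of at least four levels that contains none. Let $b$ be the level just before this interval, and let $a$ be the level just after it. If level $b$ has at least two occupied centers, then $N(D)$ contains all eight centers of levels $b+1$ and $b+2$. If it has only one, then $N(D)$ contains three centers from each of the levels $b$, $b+1$, and $b+2$. The same holds for the levels $a$, $a-1$, and $a-2$. When $a\neq b$, this gives at least $16$ distinct centers in $N(D)$. When $a=b$, all of the occupied centers have this level, and again we get $16$. This contradiction proves \ref{sub:one}.\\

Let $E_{j,i}$ be the occupied center. The centers of the fifteen cells linked to $F_{j,i}$ lie in $N(D)$. Suppose that $D$ meets another cell $F'$. The sixteen cells equal or linked to a given cell determine that cell, since it is the only one of them with its index. Hence some cell that is equal or linked to $F'$ is neither equal nor linked to $F_{j,i}$. Its center is a sixteenth center in $N(D)$, a contradiction.

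Therefore $D\subseteq F_{j,i}$. Now $N(D)$ contains the fifteen linked cells, $T_j$, one of $P_{j,i}$ and $Y$, and one of $Q_{j,i}$ and $Z$. As $m\geq|Y|$ and $m\geq|Z|$, we obtain $|N(D)|\geq n$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lock2}
Let $e$ be a vertex in a center of a $(Y,Z)$-lock, and let $u$ and $v$ be neighbors of $e$. Then there is a cell $F$ such that $\{u,e,v\}\cup Y\cup Z\subseteq N(F)$.
\end{lemma}

\begin{proof}
Let $j$ be the level of the cell containing $e$. Each of $u$, $e$, and $v$ lies in $T_j$ or in a cell whose level differs from $j$ by at most two. These cells have at most three different indices. If $i$ is a fourth index, then $F_{j,i}$ has the required property.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We keep the notation of Section~\ref{sec:lock} and construct a ring $G$ of width $500$ and arbitrary length. The $500$ doors of each layer are disjoint independent sets whose sizes are as equal as possible and sum to $\lceil n/2\rceil$. Thus each door has between $10$ and $m$ vertices.

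The chamber $\Omega$ with door $Y$ is built as follows. Take disjoint independent sets $Z_1,\dots,Z_{1000}$ whose sizes are as equal as possible and sum to $n-|Y|$. Then $5\leq m/2\leq|Z_s|\leq m$ for all $s$. For each $s$, take a $(Y,Z_s)$-lock, with these locks being disjoint. Let $T$ be the union of the sets $T_j$ from all $1000$ locks, and make $T$ a clique. Let $\Omega^-$ be the union of the locks, and let $\Omega=\Omega^-\cup Z_1\cup\dots\cup Z_{1000}$. For each $s$, make $Z_s$ complete to a private set $Z_s'$ of the same size in the next hub. Then
\[|N(\Omega^-)|=|N(\Omega)|=n.\]

The hub $H_h$ consists of the doors of layer $h$ and a clique $K_h$, which is the union of the sets $Z'_s$ from the chambers of layer $h-1$. Choose a subset $J_h$ of $K_h$ of size $\lceil n/2\rceil$ that avoids $Z_1'\cup Z_2'$ for each of these chambers. We make every door of layer $h$ complete to $J_h$, and we give it no other neighbors in $H_h$.

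\begin{lemma}\label{lem:conn3}
The graph $G$ is $n$-connected.
\end{lemma}

\begin{proof}
Consider a chamber in layer $h$. As $|Z_1|+|Z_2|\geq|Y|$, its first two locks carry $|Y|$ disjoint paths through
\[J_h,\ Y,\ P_{0,1},\ E_{0,1},\ Q_{0,1},\ Z_s,\ Z_s'.\]
By the choice of the sets $J_h$, the paths for all of the chambers can be taken to be disjoint. Thus $G$ is $n$-supported.

Suppose that $D$ is weak. In each chamber of layer $h$, the $s$th lock carries $|Z_s|$ disjoint paths through $T_0,E_{0,1},Q_{0,1},Z_s,Z_s'$. The first lock also carries $|Y|$ disjoint paths through $T_1,E_{1,1},P_{1,1},Y,J_h$. Together, these are $n$ disjoint paths from the clique $T$ to $K_h\cup K_{h+1}$. By Lemma~\ref{lem:weak}, $D$ avoids $T$. Every vertex of $Y$ or of a set $Z_s$ has an $n$-fan to $T$, so $D$ avoids these sets too. As $D$ is connected, it lies in the union of the cells of one lock. This contradicts Lemma~\ref{lem:lock1}.
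\end{proof}

\noindent{\it Proof of Theorem~\ref{main}.}
Let $G$ have length at least $2k+4$, and suppose that $W$ is a $4$-removable set of size $k$. We begin with the following.

\begin{sublemma}\label{sub:swallow}
There is no chamber $\Omega$ such that $\Omega^-\subseteq W$.
\end{sublemma}

Suppose that $\Omega$ is such a chamber, in layer $h$ and with door $Y$. Then $N(Y)-W\subseteq J_h$, so $Y\subseteq W$ by Lemma~\ref{lem:absorb}(i). The doors of layer $h$ and the doors of any other layer form two barriers with at most $n+1$ vertices in total. At least ten of these vertices are in $W$. This contradicts Lemma~\ref{lem:absorb}(ii), so \ref{sub:swallow} holds.

\begin{sublemma}\label{sub:four}
If $F$ is a chamber or a cell, then $|W\cap N(F)|\leq4$.
\end{sublemma}

Suppose not. Then $F\subseteq W$ by Lemma~\ref{lem:absorb}(i). By \ref{sub:swallow}, $F$ is a cell, say in the $s$th lock of $\Omega$. We apply Lemma~\ref{lem:absorb}(i) repeatedly. Since $|F|\geq5$, every cell linked to $F$ is contained in $W$. Continuing along linked cells, we see that every cell of this lock is contained in $W$. Now $N(Z_s)-W\subseteq Z_s'$, so $Z_s\subseteq W$. Finally, $Z_s\subseteq N(\Omega^-)$ and $|Z_s|\geq5$, so $\Omega^-\subseteq W$. This contradicts \ref{sub:swallow}. Hence \ref{sub:four} holds.

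\begin{sublemma}\label{sub:nocross}
The graph $G[W]$ contains no crossing.
\end{sublemma}

Suppose that $G[W]$ contains a crossing of $\Omega$ that starts at the vertex $y$ of the door $Y$. Let $z$ be the first vertex of the crossing that lies in one of the sets $Z_s$. The vertex $v$ preceding $z$ lies in a set $Q_{j,i}$ of the $(Y,Z_s)$-lock. By the choice of $z$, the vertex $e$ preceding $v$ lies in a center of that lock. Let $u$ be the vertex preceding $e$. As $Y$ has no neighbor in a center, $u\neq y$. By Lemma~\ref{lem:lock2}, the five vertices $y,u,e,v,z$ lie in $N(F)$ for some cell $F$. This contradicts \ref{sub:four}, so \ref{sub:nocross} holds.\\

By \ref{sub:nocross} and Lemma~\ref{lem:local}, $W$ lies in the union of one hub and its $1000$ adjacent chambers. Every vertex of the hub lies in $N(\Omega)$ for one of these chambers $\Omega$. Every vertex of a chamber lies in $N(F)$ for one of its $10^6$ cells $F$. Therefore, by \ref{sub:four},
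\[k=|W|\leq4\cdot1000\cdot(10^6+1)<10^{10}.\]
This contradiction completes the proof.\qed

\end{document}
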